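# Rotating black holes for quintic Vector-Galileon theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the four-dimensional generalized Proca theory with arbitrary functions $G_2,\dots,G_5$ of the norm of the vector field. For a null vector aligned with the Kerr congruence, we obtain the metric explicitly in terms of the vector and reduce all the field equations to one first-order ordinary differential equation. The linear quintic coupling, absent from the rotating solutions known so far, adds a cubic term to the mass function, so the metric is not a constant disformal transform of Kerr. We prove that the solutions include backreacting black holes with a regular event horizon, whose shape can be prescribed. Without the linear quintic coupling, we extend the construction to every dimension and to arbitrary rotation parameters, with two families in closed form.

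## I. Introduction

Black holes are a basic test of any modification of General Relativity (GR), and the astrophysical ones rotate. Rotating solutions are nevertheless hard to find beyond GR. In this work we look for them in the Vector-Galileon, or generalized Proca, theories [1–3]. The part of the Lagrangian that generalizes the scalar Galileon is

$$
\begin{aligned}
\mathcal L={}&G_2+G_3\nabla_\mu A^\mu+G_4R+G_{4X}\left[(\nabla\!\cdot\! A)^2-\nabla_\rho A_\sigma\nabla^\sigma A^\rho\right]+G_5G^{\mu\nu}\nabla_\mu A_\nu\\
&-\tfrac16G_{5X}\left[(\nabla\!\cdot\! A)^3-3(\nabla\!\cdot\! A)\nabla_\rho A_\sigma\nabla^\sigma A^\rho+2\nabla_\rho A_\sigma\nabla^\gamma A^\rho\nabla^\sigma A_\gamma\right],
\end{aligned}\tag{1}
$$

where the $G_n$ are functions of $X=-\frac12A_\mu A^\mu$.

Static black holes are known in many sectors of these theories [4–6]. With rotation, Cisterna, Hassaine, Oliva and Rinaldi [7] found that in the cubic model a null, divergenceless vector can be placed on the Kerr and Myers–Perry spacetimes. These are stealth configurations, which do not gravitate, and the backreacting solution of that work is static. Filippini and Tasinato [8] obtained a rotating black hole by a disformal transformation of Kerr–Newman. Stealth fields built from Killing vectors appear in Refs. [9, 10].

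The closest work to ours is that of Fernandes [11], whose ansatz we adopt. For $G_5=0$ he reduced the field equations to a radial equation, integrated it for special couplings and located the horizons numerically. Hassaine and Hernandez-Vera [12] treated five dimensions, also with $G_5=0$. Liu, Wu, Wei and Liu [13] constructed Killing horizons in one of the four-dimensional branches. In all these solutions the metric is a vacuum metric plus a constant multiple of $A_\mu A_\nu$. The rotating problem with $G_5\neq0$ was left open in Ref. [11].

In this paper we solve that problem for every smooth $G_5$. We also prove the existence of the event horizon for an open set of couplings, and we remove the restriction to four and five dimensions when $G_{5X}(0)=0$. As in Refs. [11, 12], the action contains no Maxwell term.

Section II presents the model and its field equations for a null vector. Section III constructs the rotating solutions, and Section IV shows that they describe black holes. Section V contains our conclusions, and the appendix treats higher dimensions.

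## II. Model and field equations

We consider the action

$$
S=\int\sqrt{-g}\,\left[\mathcal L+\zeta\left(XF_{\mu\nu}F^{\mu\nu}+Y\right)\right]d^4x,\qquad Y=F_{\mu\rho}F_\nu{}^{\rho}A^\mu A^\nu, \tag{2}
$$

where $F=dA$ and the $G_n$ are smooth near $X=0$. The last term is an allowed contribution to the $\mathcal L_2$ sector of the theory [3]. Its coefficient $\zeta$ is arbitrary and may be zero. We write

$$
G_4(0)=\kappa>0,\qquad G_2(0)=-2\kappa\Lambda,\qquad \alpha_n=G_{nX}(0),\qquad \beta_n=G_{nXX}(0).
$$

Let $W^\mu{}_\nu=\nabla_\nu A^\mu$ and define $e_k$ by $\det(1+sW)=\sum_ks^ke_k$. The two brackets in (1) are $2e_2$ and $6e_3$. The constant parts of $G_3$ and $G_5$ give total derivatives, so that

$$
\begin{aligned}
\mathcal L={}&\kappa(R-2\Lambda)+2\alpha_4e_2-\alpha_5e_3+X\Psi_0+O(X^2),\\
\Psi_0={}&\alpha_2+\alpha_3e_1+2\beta_4e_2-\beta_5e_3+\alpha_4R+\alpha_5G^{\mu\nu}\nabla_\mu A_\nu .
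\end{aligned}\tag{3}
$$

We need the field equations only on configurations of the form

$$
A^\mu=h\,l^\mu,\qquad l^\mu l_\mu=0,\qquad l^\nu\nabla_\nu l^\mu=0 .\tag{4}
$$

A prime will denote the derivative along $l$, and we vary $g_{\mu\nu}$ and $A^\mu$ independently. Since $X=0$, the terms $O(X^2)$ do not contribute, and $X\Psi_0$ contributes $\Psi_0\,\delta X$, where

$$
\delta X=-\tfrac12A^\mu A^\nu\delta g_{\mu\nu}-A_\mu\delta A^\mu .
$$

The term $Y$ behaves in the same way. We have $Y=b_\mu b^\mu$ with $b_\mu=A^\nu F_{\nu\mu}$, and $A^\mu b_\mu=0$ identically. Hence $Y=(b-fA)^2+2f^2X$ for any function $f$. On (4) one has $b=h'A$, and the choice $f=h'$ gives $\delta Y=2h'^2\delta X$. All these terms together therefore contribute $\Psi\,\delta X$, with

$$
\Psi=\Psi_0+\zeta\left(F_{\mu\nu}F^{\mu\nu}+2h'^2\right).
$$

It remains to vary $e_2$ and $e_3$. The matrix $N^\nu{}_\mu=\partial e_k/\partial W^\mu{}_\nu$ is $e_1-W$ for $k=2$, and $e_2-e_1W+W^2$ for $k=3$. Using $\delta W^\mu{}_\nu=\nabla_\nu\delta A^\mu+\delta\Gamma^\mu_{\nu\rho}A^\rho$ and integrating by parts, we find

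$$
\delta\!\int\!\sqrt{-g}\,e_k=\int\!\sqrt{-g}\left(\tau_k^{\mu\nu}\delta g_{\mu\nu}+E^{(k)}_\mu\delta A^\mu\right),
$$

where $E^{(k)}_\mu=-\nabla_\nu N^\nu{}_\mu$ and

$$
\tau_k^{\mu\nu}=\tfrac12e_kg^{\mu\nu}-\tfrac12\nabla_\rho\!\left(A^\rho N^{(\mu\nu)}\right)-\tfrac12\nabla_\rho\!\left(B^{\rho\mu}A^\nu+B^{\rho\nu}A^\mu\right),\qquad B^{\mu\nu}=N^{[\mu\nu]} .\tag{5}
$$

The field equations on (4) are then

$$
2\alpha_4E^{(2)}_\mu-\alpha_5E^{(3)}_\mu=\Psi A_\mu,\tag{6}
$$

$$
\kappa\left(G^{\mu\nu}+\Lambda g^{\mu\nu}\right)=2\alpha_4\tau_2^{\mu\nu}-\alpha_5\tau_3^{\mu\nu}-\tfrac12\Psi A^\mu A^\nu .\tag{7}
$$

Before solving them, we record a conservation law. Diffeomorphism invariance of $\int\sqrt{-g}\,e_k$ gives

$$
2\nabla_\mu\tau_k{}^\mu{}_\nu=E^{(k)}_\mu\nabla_\nu A^\mu+\nabla_\mu\big(A^\mu E^{(k)}_\nu\big).
$$

Suppose that $E^{(k)}_\mu=C_kA_\mu$ for some scalars $C_k$. The first term on the right then vanishes, because $A$ is null. Consequently the tensor

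$$
\mathcal E^{\mu\nu}=\kappa\left(G^{\mu\nu}+\Lambda g^{\mu\nu}\right)-2\alpha_4\left(\tau_2^{\mu\nu}-\tfrac12C_2A^\mu A^\nu\right)+\alpha_5\left(\tau_3^{\mu\nu}-\tfrac12C_3A^\mu A^\nu\right)\tag{8}
$$

is conserved *whether or not the field equations hold*. Where $A\ne0$, the system (6)–(7) is equivalent to

$$
\Psi=2\alpha_4C_2-\alpha_5C_3,\qquad \mathcal E^{\mu\nu}=0 .\tag{9}
$$

## III. Rotating solutions

In ingoing coordinates, with $r>0$, we take

$$
ds^2=-\frac{\Delta}{\Sigma}\,l^2+2\,l\,dr+\frac{\Sigma}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\left(a\,dv-\frac{r^2+a^2}{\Xi}d\phi\right)^2,\qquad A=h\,l,\tag{10}
$$

where

$$
l=dv-\frac{a\sin^2\theta}{\Xi}d\phi,\qquad y=a\cos\theta,\qquad \Sigma=r^2+y^2,
$$

$$
\Delta=(r^2+a^2)\left(1-\frac{\Lambda r^2}{3}\right)-\Sigma H,\qquad \Delta_\theta=1+\frac{\Lambda y^2}{3},\qquad \Xi=1+\frac{\Lambda a^2}{3}>0 .
$$

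The functions $h$ and $H$ may depend on all the coordinates. The metric has the Kerr–Schild form $g=\bar g+H\,l\otimes l$, where $\bar g$ has constant curvature $\Lambda/3$. It is Kerr–(A)dS when $H=2Mr/\Sigma$. As a vector $l=\partial_r$, and (4) holds.

Our main result is the following. *For any constants $M$ and $a$, let*

$$
\boxed{\,H=\frac{2Mr}{\Sigma}+\frac{\alpha_4}{\kappa}\,h^2-\frac{\alpha_5}{3\kappa}\,\frac{r\,h^3}{\Sigma}\,}\tag{11}
$$

*Then (10) solves all the field equations of (2) provided that*

$$
\boxed{
\begin{aligned}
&\left[c_0\!\left(\frac{r^3}{3}+y^2r\right)+c_1\Sigma h+2\beta_4rh^2-\frac{\beta_5}{3}h^3+2\alpha_4rH+\alpha_5\frac{y^2-r^2}{\Sigma}\,hH\right]'\\
&\qquad=\frac{2y^2}{\Sigma}\left[(2\alpha_4-\alpha_5h')H-4\zeta h^2\right],
\end{aligned}}\tag{12}
$$

*where $c_0=\alpha_2+2\alpha_4\Lambda$ and $c_1=\alpha_3-\alpha_5\Lambda/3$. This condition is also necessary wherever $h\neq0$.*

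After (11) is inserted, Eq. (12) is a first-order ordinary differential equation for $h$ on each ray of $l$. The next three subsections give the proof.

### A. Curvature

We use a null frame $(l,m,\bar m,n)$ with $g(l,n)=g(m,\bar m)=1$ and $\nabla_lm\propto l$. The quotient $l^\perp/l$ will be called the screen. Let $\rho$ be the map that $V\mapsto\nabla_Vl$ induces on it, and let $\omega$ be the antisymmetric part of $\rho$. The Kerr congruence is shear-free, and

$$
\rho\,m=\lambda m,\qquad \omega\,m=\tfrac12(\lambda-\bar\lambda)m,\qquad \lambda=\frac1{r+iy},\qquad \nabla\!\cdot l=\frac{\Sigma'}{\Sigma}.
$$

We assign the boost weights $1,0,0,-1$ to $l,m,\bar m,n$. We call a linear map triangular if it never lowers the weight and its weight-preserving part is diagonal. Traces of products of such maps depend only on the diagonal entries. The adjoint of a triangular map is triangular, with the entries exchanged as $l\leftrightarrow n$ and $m\leftrightarrow\bar m$. In particular, $W$ is triangular with diagonal $(h',u,\bar u,0)$, where $u=h\lambda$. This gives

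$$
\Sigma e_1=(\Sigma h)',\qquad \Sigma e_2=(rh^2)',\qquad \Sigma e_3=\tfrac13(h^3)',\qquad F_{\mu\nu}F^{\mu\nu}+2h'^2=\frac{8y^2h^2}{\Sigma^2}.\tag{13}
$$

The curvature of Kerr–Schild metrics is well known [14]. We derive the components we need in order to fix conventions. Put $\Gamma(U,V)=\nabla_UV-\bar\nabla_UV$ and $l(U)=g(l,U)$. The Christoffel formula gives

$$
\Gamma(U,l)=\tfrac12H'\,l(U)\,l,\qquad \Gamma(U,V)=H\,l(U)\,\omega V \pmod l\quad\text{for }V\in l^\perp .\tag{14}
$$

The first relation shows that $\rho$ does not depend on $H$. It also gives

$$
\begin{aligned}
R(U,V)l={}&\frac\Lambda3\big[l(V)U-l(U)V\big]+\tfrac12\,d(H'l)(U,V)\;l+\tfrac12H'\big[l(V)\bar\nabla_Ul-l(U)\bar\nabla_Vl\big]\\
&+\Gamma(U,\nabla_Vl)-\Gamma(V,\nabla_Ul).
\end{aligned}\tag{15}
$$

Since $\nabla_Ul\in l^\perp$ and $dl(l,\cdot)=0$, we read off

$$
R(l,m)l=0,\qquad R(m,\bar m)l\propto l,\qquad R(n,l)l=-K_l\,l,\qquad R(n,m)l=-K_m\,m\pmod l,\tag{16}
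$$

where

$$
K_l=\frac\Lambda3+\frac{H''}{2},\qquad K_m=\frac\Lambda3+\frac\lambda2\left[H'-(\lambda-\bar\lambda)H\right],\qquad K_{\bar m}=\overline{K_m}.
$$

Thus $l$ is an eigenvector of the Ricci tensor, with eigenvalue $R_\parallel=K_l+K_m+K_{\bar m}$.

For the screen components we use $R_{\mu\nu}=\Lambda\bar g_{\mu\nu}+\bar\nabla_\rho\Gamma^\rho_{\mu\nu}-\Gamma^\rho_{\sigma\mu}\Gamma^\sigma_{\rho\nu}$. Let $V_1,V_2$ be screen vectors. The quadratic term drops out, because $\Gamma(\cdot,V_i)$ raises the weight. Moreover $\Gamma(V_1,V_2)=(rH/\Sigma)\,g(V_1,V_2)\,l$. Moving the $V_i$ inside the divergence and using (14), we get

$$
\mathrm{Ric}(V_1,V_2)=\left[\Lambda+\frac{(rH)'}{\Sigma}\right]g(V_1,V_2)+Hg(\rho\omega V_1,V_2)+Hg(\rho\omega V_2,V_1).
$$

The symmetric part of $\rho\omega$ is $-y^2/\Sigma^2$ times the identity. The Einstein tensor is therefore triangular, with diagonal $(G_\parallel,G_\perp,G_\perp,G_\parallel)$, where $G_\perp=-R_\parallel$ and

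$$
G_\parallel=-\Lambda-\frac{(rH)'}{\Sigma}+\frac{2y^2H}{\Sigma^2}=-\Lambda-\frac{r^2}{\Sigma^2}\left(\frac{\Sigma H}{r}\right)'.\tag{17}
$$

### B. The vector equation

We write $N$ with generalized Kronecker deltas and commute the derivatives. With $\Omega(U,V)=h\,R(U,V)l$, this gives

$$
E^{(2)}_\mu=-\tfrac12\delta^{\nu\alpha}_{\mu\gamma}\,\Omega^\gamma{}_{\nu\alpha},\qquad
E^{(3)}_\mu=-\tfrac12\delta^{\nu\alpha\beta}_{\mu\gamma\delta}\,\Omega^\gamma{}_{\nu\alpha}W^\delta{}_\beta .
$$

Evaluate these expressions in the null frame, and let $\mathrm w$ denote the weight. By (16), a nonzero term requires $\mathrm w(\gamma)\ge \mathrm w(\nu)+\mathrm w(\alpha)+1$. Since $W$ is triangular, it also requires $\mathrm w(\delta)\ge \mathrm w(\beta)$. The upper and lower indices of the Kronecker delta have the same total weight, so $\mathrm w(\mu)\le-1$.

Hence only the component $\mu=n$ survives, and for it the inequalities are equalities. This forces $\beta=\delta$ and $\{\nu,\alpha\}=\{n,\gamma\}$. We conclude that $E^{(k)}_\mu=C_kA_\mu$ for all $h$ and $H$, with

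$$
C_2=K_l+K_m+K_{\bar m},\qquad C_3=K_l(u+\bar u)+K_m(h'+\bar u)+K_{\bar m}(h'+u).\tag{18}
$$

The vector equation is thus the first equation of (9). In it, $\alpha_4$ multiplies $R-2C_2=-2G_\parallel$, and $\alpha_5$ multiplies $C_3+G^{\mu\nu}\nabla_\mu A_\nu$. To evaluate the latter we use

$$
G^{\mu\nu}\nabla_\mu A_\nu=G_\parallel h'-C_2(u+\bar u),\qquad u+\bar u=\frac{2rh}{\Sigma},
$$

$$
K_m+K_{\bar m}=\frac{2\Lambda}{3}+\frac{rH'}{\Sigma}+\frac{2y^2H}{\Sigma^2},\qquad K_m\bar u+K_{\bar m}u=\frac\Lambda3(u+\bar u)+\frac{hH'}{\Sigma}.
$$

The terms in $H''$ cancel, and

$$
\begin{aligned}
\Sigma\left(C_3+G^{\mu\nu}\nabla_\mu A_\nu\right)&=-\frac\Lambda3(\Sigma h)'+\frac{3y^2-r^2}{\Sigma}h'H+\frac{y^2-r^2}{\Sigma}hH'-\frac{4ry^2}{\Sigma^2}hH\\
&=-\frac\Lambda3(\Sigma h)'+\left(\frac{y^2-r^2}{\Sigma}hH\right)'+\frac{2y^2}{\Sigma}h'H .
\end{aligned}
$$

Together with (13) and (17), this shows that $\Sigma(\Psi-2\alpha_4C_2+\alpha_5C_3)=0$ is exactly Eq. (12).

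### C. The Einstein equations

We now show that (11) implies $\mathcal E^{\mu\nu}=0$ for *every* smooth function $h$. By the previous subsection, $\mathcal E$ is conserved.

We first contract (5) with $l_\nu$. The matrix $N$ is triangular. Calling its diagonal $(N_l,N_m,N_{\bar m},N_n)$, we have

$$
N^{(\mu\nu)}l_\nu=\tfrac12(N_l+N_n)l^\mu,\qquad B^{\mu\nu}l_\nu=\tfrac12(N_l-N_n)l^\mu,\qquad B^{\rho\nu}\nabla_\rho l_\nu=\tfrac12(N_m-N_{\bar m})(\lambda-\bar\lambda).
$$

The term $l_\nu\nabla_\rho(B^{\rho\mu}A^\nu)$ vanishes because $l$ is null. In the other two terms we move $l_\nu$ inside the derivative. The result is $\tau_k^{\mu\nu}l_\nu=\tau_{k\parallel}\,l^\mu$, with

$$
\tau_{k\parallel}=\frac{e_k}{2}-\frac{(\Sigma hN_l)'}{2\Sigma}+\frac14(N_m-N_{\bar m})(u-\bar u).\tag{19}
$$

For $k=2$ one has $N_l=u+\bar u$ and $N_m=h'+\bar u$. For $k=3$ one has $N_l=u\bar u$ and $N_m=h'\bar u$. Using $|u-\bar u|^2=4y^2h^2/\Sigma^2$, we obtain

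$$
\tau_{2\parallel}=-\frac{(rh^2)'}{2\Sigma}+\frac{y^2h^2}{\Sigma^2}=-\frac{r^2}{2\Sigma^2}\left(\frac{\Sigma h^2}{r}\right)',\qquad
\tau_{3\parallel}=-\frac{h^2h'}{\Sigma}+\frac{y^2h^2h'}{\Sigma^2}=-\frac{r^2}{3\Sigma^2}\,(h^3)' .
$$

The quintic term has the same prefactor $r^2/\Sigma^2$ as the Einstein tensor in (17), and this is what allows the integration. Indeed,

$$
\mathcal E^{\mu\nu}l_\nu=-\frac{r^2}{\Sigma^2}\left[\frac{\kappa\Sigma H}{r}-\frac{\alpha_4\Sigma h^2}{r}+\frac{\alpha_5}{3}h^3\right]'l^\mu,
$$

which vanishes for (11).

Next we contract (5) with two screen vectors $V_1,V_2$ that are parallel along $l$ modulo $l$. The second term gives a multiple of $g(V_1,V_2)$, because $N^{(\mu\nu)}$ equals $\mathrm{Re}\,N_m$ times the metric on the screen. The last term gives $-\frac12[g(WBV_1,V_2)+g(WBV_2,V_1)]$. This is also a multiple of $g(V_1,V_2)$, because $WB$ is triangular. Hence the screen block of $\mathcal E$ is $\mathcal E_\perp$ times the identity. Conservation and $\mathcal E^{\mu\nu}l_\nu=0$ now give

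$$
0=l_\nu\nabla_\mu\mathcal E^{\mu\nu}=-\mathcal E^{\mu\nu}\nabla_\mu l_\nu=-\frac{2r}{\Sigma}\,\mathcal E_\perp ,
$$

so that $\mathcal E_\perp=0$.

What remains is $\mathcal E^{\mu\nu}=l^\mu w^\nu+w^\mu l^\nu$ for some $w\in l^\perp$. As with the supplementary conditions of the Bondi–Sachs problem [15], conservation becomes a transport equation:

$$
\nabla_lw+(\nabla\!\cdot l)\,w+\nabla_wl+(\nabla\!\cdot w)\,l=0 .\tag{20}
$$

Modulo $l$, this is a linear homogeneous equation along each ray for the screen part of $w$. If that part vanishes, then $w=z\,l$, and (20) becomes $(\Sigma z)'=0$.

To fix the integration constants, choose a point $p$. Multiply $h$ by a smooth function of compact support that equals one near $p$, and change $H$ according to (11). This does not alter $\mathcal E$ at $p$, since $\mathcal E$ is a differential expression in $h$. All the steps above apply to the new function, because none of them used Eq. (12).

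Outside the support, the vector vanishes and the metric is Kerr–(A)dS, so $\mathcal E=0$ there. Every ray leaves the support. Equation (20) therefore forces first the screen part of $w$, and then $z$, to vanish everywhere. Thus $\mathcal E(p)=0$, which completes the proof.

The proof also covers any further term of the form $X\,\mathcal U$ in the Lagrangian, such as $X$ times a nonlinear electrodynamics. Such a term leaves (11) unchanged and only adds $\Sigma\,\mathcal U$ to the left side of (12).

### D. Particular cases

If $\alpha_3$ is the only nonzero coupling, then $h=q/\Sigma$ with $q$ constant along the rays, and the metric is Kerr–(A)dS. This is the regular stealth configuration of Ref. [7]. For $\Lambda=\alpha_2=\alpha_5=\beta_5=\zeta=0$, Eqs. (11) and (12) reproduce Eqs. (3.10) and (3.11) of Ref. [11].

For $a=0$ the right side of (12) vanishes, and $h$ solves an algebraic equation of degree at most four for all couplings. For $a\neq0$ the same happens when $\alpha_5=0$ and $\zeta=\alpha_4^2/2\kappa$. In that case

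$$
c_0\!\left(\frac{r^3}{3}+y^2r\right)+c_1\Sigma h+2\left(\beta_4+\frac{\alpha_4^2}{\kappa}\right)rh^2-\frac{\beta_5}{3}h^3=q .\tag{21}
$$

This value of $\zeta$ is the one generated by a disformal transformation of the Einstein–Hilbert action [8].

When both $a$ and $\alpha_5$ are nonzero, we have not found an elementary integral of (12). Its solutions are then given by the convergent series constructed in the next section.

## IV. Black hole solutions

We take $\Lambda\le0$ and $M>0$. We assume that the Kerr–(A)dS function

$$
\Delta_0(r)=(r^2+a^2)\left(1-\frac{\Lambda r^2}{3}\right)-2Mr
$$

has a simple largest root $r_+$, so that any subextremal spin is allowed. We also require

$$
c_0=0,\qquad |c_1|\,r_+^3>2|\alpha_5|M .\tag{22}
$$

The first condition removes the effective mass of the vector. For fixed couplings with $c_1\ne0$, the second holds for all asymptotically flat black holes above a certain mass. Since $\Delta_0$ is convex, we can fix $0<r_1<r_+$ such that $\Delta_0'>0$ on $[r_1,\infty)$ and the inequality in (22) also holds with $r_1$ in place of $r_+$.

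### A. The vector field

The terms proportional to $\alpha_4M$ cancel between the two sides of (12). In the variables $x=1/r$ and $\mathcal A=\Sigma h$, the remaining bracket is $c_1\mathcal A$ plus a multiple of $x^3\mathcal A$. The equation therefore takes the form

$$
f_1(x,y,\mathcal A)\,\frac{d\mathcal A}{dx}=x^2\mathcal A\,f_2(x,y,\mathcal A).\tag{23}
$$

Here $f_1$ and $f_2$ are polynomials divided by powers of $1+x^2y^2$, and

$$
f_1(x,y,0)=c_1-2\alpha_5M\,\mathrm{Re}\,\lambda^3 .
$$

Since $|\lambda|\le1/r$, this does not vanish on the compact set $0\le x\le1/r_1$, $|y|\le|a|$. Thus $\mathcal A=0$ is a regular solution on the whole interval.

By the analytic dependence of solutions on initial data, every sufficiently small value $q=\mathcal A|_{x=0}$ gives a unique solution on that interval, and this solution is analytic in $(x,y,q)$. Its power series in $q$ converges. Each coefficient solves a linear first-order equation, and so follows from the previous ones by quadrature. Small initial data can equally be given at any finite radius.

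We now let $q$ be any small smooth function on the sphere. This gives a stationary solution that is smooth for $r\ge r_1$, including on the axis. At large radius,

$$
\Sigma h=q+\frac{2q}{c_1r^3}\left[\alpha_5M-\left(\beta_4+\frac{\alpha_4^2}{\kappa}\right)q\right]+O(r^{-5}).
$$

The function $H$ differs from its Kerr–(A)dS value by $O(r^{-4})$, and the hair $q$ is independent of $M$ and $a$. By (17), the leading behavior of the Einstein tensor is

$$
G_\parallel+\Lambda\simeq\frac{3\alpha_4q^2}{\kappa r^6}\quad(\alpha_4\ne0),\qquad\qquad G_\parallel+\Lambda\simeq-\frac{2\alpha_5q^3}{\kappa r^9}\quad(\alpha_4=0).\tag{24}
$$

The solution therefore backreacts whenever $q\ne0$ and $\alpha_4$ or $\alpha_5$ is nonzero.

The quintic coupling has two effects that are absent when $G_5=0$. First, the mass enters the equation for $h$. Second, no transformation $g\to g+\sigma A\otimes A$ with constant $\sigma$ gives an Einstein metric. Such a transformation only shifts $\alpha_4$ in (11), and one of the two terms in (24) always remains.

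### B. The event horizon

We choose $-\partial_r$ to be future directed. We say that a point escapes if future-directed causal curves from it reach arbitrarily large $r$. The event horizon is the boundary of the set of escaping points.

For a smooth function $r_h(\theta,\phi)$ on the sphere, put $s=r-r_h$ and $\mathcal N=g^{\mu\nu}\partial_\mu s\,\partial_\nu s$. Inverting (10) gives

$$
\Sigma\,\mathcal N=\Delta+Q,\qquad Q=-2a\Xi\,\partial_\phi r_h+\Delta_\theta(\partial_\theta r_h)^2+\frac{\Xi^2(\partial_\phi r_h)^2}{\Delta_\theta\sin^2\theta}.\tag{25}
$$

The function $Q$ is smooth on the sphere and independent of $r$. Since $g(\nabla s,-\partial_r)=-1$, we have two facts.

- Where $\mathcal N<0$, the gradient $\nabla s$ is timelike and future directed. Hence $s$ strictly decreases along all future-directed causal curves.
- Where $\mathcal N>0$, the vector $\nabla s-\frac12\mathcal N\partial_r$ is null and future directed, and $s$ increases along it at the rate $\mathcal N/2$. If $\mathcal N>0$ for all $s\ge s_0$, then stationarity and the compactness of the sphere imply that every point with $s\geq s_0$ escapes.

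For our solutions,

$$
\Delta=\Delta_0-\frac{\alpha_4}{\kappa}\Sigma h^2+\frac{\alpha_5}{3\kappa}\,rh^3 .
$$

By (23), the last two terms and their radial derivatives are uniformly small on $r\ge r_1$ when $q$ is small. Hence $\Delta'>0$ for $r\geq r_1$. Moreover, $\Delta<0$ near $r=r_1$, and $\Delta>0$ beyond some radius $r_2>r_+$.

We apply the two facts with constant $r_h$. Points near $r=r_1$ do not escape, whereas all points with $r\ge r_2$ do. Therefore *every solution with sufficiently small $q$ is a black hole, and the metric and the vector are smooth on and outside its event horizon.*

The hair can also be chosen to give the horizon a prescribed shape. Suppose that $\alpha_4$ or $\alpha_5$ is nonzero. Let $r_h$ be sufficiently close to $r_+$ in the $C^1$ norm. Assume that $\Delta_0(r_h)+Q$ has no zeros, and that it has the sign of $\alpha_4$ if $\alpha_4\neq0$. For example, $r_h=r_++\epsilon+\epsilon^2f(\theta,\phi)$ satisfies these conditions for any smooth $f$ and small $\epsilon$ of the appropriate sign. We impose

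$$
\alpha_4\Sigma h^2-\frac{\alpha_5}{3}\,rh^3=\kappa\left[\Delta_0(r_h)+Q\right]\qquad\text{at }r=r_h .\tag{26}
$$

This equation has a small smooth solution $h$. For $\alpha_4=0$ it is a cube root. For $\alpha_4\ne0$ we divide by $\alpha_4$, take the square root and apply the implicit function theorem.

We use this value as the initial datum of (23) on each ray. Equations (25) and (26) then give

$$
\Sigma\,\mathcal N=\Delta(r,\theta,\phi)-\Delta(r_h,\theta,\phi),
$$

which has the sign of $s$ because $\Delta'>0$. All points with $s>0$ escape, and no point with $s<0$ does. Hence *the event horizon is exactly the smooth hypersurface $r=r_h(\theta,\phi)$.*

For constant $r_h$ this is a Killing horizon, generated by $(r_h^2+a^2)\partial_v+a\Xi\,\partial_\phi$. The construction of Ref. [13] is of this type.

## V. Conclusions and further research

We have shown that the null Kerr–Schild ansatz is consistent for the whole Lagrangian (1), including the quintic interaction. The metric is given by (11), and the vector obeys the single equation (12). Under the conditions (22), the solutions with small hair are black holes for any subextremal spin. They backreact when $\alpha_4$ or $\alpha_5$ is nonzero. In particular, adding $G_5\propto X$ to the cubic model of Ref. [7] turns its stealth Kerr configuration into a gravitating one.

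Several questions remain. Our argument does not cover kinetic terms that survive at $X=0$, such as the Maxwell term, because their contribution to (6) is generally not parallel to $A_\mu$. For this reason the rotating version of the nonlinear electrodynamic solution of Ref. [7] is still unknown. We have not studied perturbations, and stability and strong coupling need to be examined in the absence of a Maxwell term. Finally, the coefficient $c_1-2\alpha_5M\,\mathrm{Re}\,\lambda^3$ can vanish outside the horizon when the inequality in (22) fails. It would be interesting to know whether small black holes can then carry regular hair.

## Appendix: Higher dimensional rotating black holes

In dimension $D\ge4$ we consider

$$
\mathcal L=\kappa(R-2\Lambda)+\alpha_4(XR+2e_2)+X\sum_{k=0}^{D-1}\gamma_ke_k+\zeta\left(XF_{\mu\nu}F^{\mu\nu}+Y\right)+O(X^2).\tag{A1}
$$

This contains (2) with $\alpha_5=0$, for which $(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=(\alpha_2,\alpha_3,2\beta_4,-\beta_5)$. It also contains the higher Galileon interactions, when the coefficient of $e_k$ vanishes at $X=0$.

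Let $g_0$ be the Myers–Perry metric [16] or its (A)dS generalization [17], with arbitrary rotation parameters. It has the Kerr–Schild form over a space of constant curvature, with a null geodesic vector $l$ of affine parameter $r$. We take

$$
g=g_0+\frac{\alpha_4}{\kappa}\,A\otimes A,\qquad A=h\,l .\tag{A2}
$$

Up to the value of the background curvature, Eqs. (14) and (15) hold in any dimension. They give $R(l,V)l=0$ and $R(V_1,V_2)l\propto l$ for vectors in $l^\perp$. Hence $R_{\mu\nu}A^\nu=C_2A_\mu$ for some scalar $C_2$.

Up to a divergence, $2e_2=R_{\mu\nu}A^\mu A^\nu$. Varying this expression gives $E^{(2)}_\mu=C_2A_\mu$ and $2\tau_2^{\mu\nu}=\mathcal D^{\mu\nu}-\frac12g^{\mu\nu}\mathcal D^\rho{}_\rho$, where

$$
\mathcal D^{\mu\nu}=\tfrac12\nabla_\rho\left[\nabla^\mu(A^\nu A^\rho)+\nabla^\nu(A^\mu A^\rho)-\nabla^\rho(A^\mu A^\nu)\right].
$$

We now use the Kerr–Schild identity [17, 18]. For a null geodesic vector $A$ on any background $g$, the mixed Ricci tensor of $g+\sigma A\otimes A$ is exactly

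$$
R^\mu{}_\nu-\sigma A^\mu A^\rho R_{\rho\nu}+\sigma\mathcal D^\mu{}_\nu .
$$

With $\sigma=-\alpha_4/\kappa$, it shows that the tensor (8) is $\mathcal E^\mu{}_\nu=\kappa\left(G^\mu{}_\nu[g_0]+\Lambda\delta^\mu_\nu\right)=0$. Only the scalar equation in (9) remains. Writing $|\omega|^2=\omega_{ij}\omega_{ij}$, it reads

$$
\sum_k\gamma_ke_k+4\zeta h^2|\omega|^2-2\alpha_4G_\parallel=0 .\tag{A3}
$$

Define $P$ by $\nabla\!\cdot l=P'/P$. For the Myers–Perry metric, with rotation parameters $a_i$ and direction cosines $\mu_i$,

$$
P=r^{-\varepsilon}\left(1-\sum_i\frac{a_i^2\mu_i^2}{r^2+a_i^2}\right)\prod_j(r^2+a_j^2),
$$

where the indices run from $1$ to $\lfloor(D-1)/2\rfloor$, and $\varepsilon$ is $0$ for even $D$ and $1$ for odd $D$. This is a monic polynomial of degree $D-2$ in $r$.

Since $R(l,V)l=0$, the Jacobi matrix $J$ defined by $J'=\rho J$ is linear in $r$. Also $\det J\propto P$. Hence $\det(1+s\rho)=P(r+s)/P(r)$ and

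$$
\det(1+sW)=(1+sh')\,\frac{P(r+sh)}{P(r)}.
$$

Expanding in $s$, we find that each Galileon term is a total derivative along the rays:

$$
P\,e_k=\frac1{k!}\left(h^k\,\partial_r^{k-1}P\right)',\qquad k\geq1.\tag{A4}
$$

The computation leading to (19) now has $N_l=hP'/P$, and $B=-h\omega$ on the screen. It gives

$$
2\tau_{2\parallel}=e_2-\frac{(h^2P')'}{P}+h^2|\omega|^2=-e_2+h^2|\omega|^2 .
$$

Since $\mathcal E=0$, we have $G_\parallel=-\Lambda+2\alpha_4\tau_{2\parallel}/\kappa$. Substituting in (A3), we conclude that *(A2) solves the field equations in every dimension provided that*

$$
c_0P+\sum_{k=1}^{D-1}\frac{c_k}{k!}\left(h^k\,\partial_r^{k-1}P\right)'=\left(\frac{2\alpha_4^2}{\kappa}-4\zeta\right)P\,|\omega|^2h^2 .\tag{A5}
$$

Here $c_0=\gamma_0+2\alpha_4\Lambda$, $c_2=\gamma_2+2\alpha_4^2/\kappa$, and $c_k=\gamma_k$ otherwise. For $D=5$, $c_0=\zeta=0$ and $c_k=0$ for $k\geq3$, this is Eq. (2.17) of Ref. [12].

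Two families integrate in closed form, with $q$ constant along the rays. If $\zeta=\alpha_4^2/2\kappa$, then for all values of the other couplings $h$ is a root of the polynomial equation

$$
c_0\int P\,dr+\sum_{k=1}^{D-1}\frac{c_k}{k!}\,h^k\,\partial_r^{k-1}P=q .\tag{A6}
$$

If instead $c_1$ is the only nonzero $c_k$, then for any $\zeta$

$$
h=\frac qP\left[1+\frac{q}{c_1}\left(\frac{2\alpha_4^2}{\kappa}-4\zeta\right)\int_r^\infty\frac{|\omega|^2}{P}\,dr\right]^{-1}.\tag{A7}
$$

The integrand is rational in $r$. For $\alpha_4=\zeta=0$, Eq. (A7) reduces to the stealth configuration of Ref. [7].

Finally, let $\Lambda=c_0=0$ and $c_1\neq0$. Assume that $g_0$ is a nonextremal Myers–Perry black hole, written in ingoing coordinates with $l=\partial_r$. Since $\det J$ has degree $D-2$, we have $\rho=(r+Z)^{-1}$ with $Z$ constant along each ray, and so $|\omega|^2=O(r^{-4})$.

In the variables $x=1/r$ and $\mathcal A=Ph$, Eq. (A5) is then regular at $x=0$. It has the solution $\mathcal A=0$, at which the coefficient of $d\mathcal A/dx$ is $c_1$. As in Section IV A, small smooth data $q$ on the sphere give a smooth solution on a range $r\geq r_1$ that contains the Myers–Perry horizon.

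We have $g^{rr}=g_0^{rr}-\alpha_4h^2/\kappa$. For small $q$ this is negative near $r_1$ and positive beyond some radius $r_2$. The argument of Section IV B with constant $r_h$ then shows that these solutions are black holes in every dimension.
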